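\documentclass[11pt]{article}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Lc}{\mathrm{L}}
\newcommand{\LM}{\mathbb{L}_{\mathcal{M}}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\Fod}{\mathrm{Fod}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\DCA}{\Delta^1_1\text{-}\mathrm{CA}}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathrm{AC}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\pt}[1]{\par\smallskip\noindent\textbf{(#1)}~}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\done}{\hfill$\square$\par\medskip}

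\begin{document}
\title{A Barwise-Schlipf Theorem for the Weak Compactness of Ord}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which models of ZFC of countable cofinality, standard or not, can be expanded to $\GBC+\WC$, that is, to G\"odel-Bernays class theory with global choice in which every $\Ord$-tree has a branch. Call $\M$ \textit{greatly Mahlo} if its class of ordinals is greatly Mahlo with respect to the classes in $\HYP(\M)$, the least admissible set above $\M$.

\head{Theorem A.}\textit{A model of $\ZFC$ of countable cofinality expands to $\GBC+\WC$ iff it is greatly Mahlo.}

\head{Theorem B.}\textit{A nonstandard model $\M$ of $\ZFC$ is greatly Mahlo iff for each standard ordinal $\alpha$ of $\M$ there are unboundedly many $\alpha$-Mahlo cardinals $\lambda$ of $\M$ with $\M(\lambda)\prec_{\LM}\M$.}

\head{Theorem C.}\textit{An $\omega$-nonstandard model of countable cofinality that expands to $\GBC+\WC$ also expands to $\GBC+\WC+\SAC$. In contrast, every $\omega$-model of $\GBC+\WC+\DCA$ has a greatly Mahlo cardinal in its constructible universe.}

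\medskip\noindent It follows that a countable model of ZFC is the fixed point set of an automorphism of a proper elementary end extension iff it is greatly Mahlo. We also axiomatize the first order consequences of $\GBC+\WC$ in $\omega$-logic.
\end{abstract}

\sect{1.~INTRODUCTION}

Barwise and Schlipf \cite{bs} discovered that a nonstandard model of PA expands to $\mathrm{ACA}_0+\DCA$ exactly when it is recursively saturated, and that $\SAC$ can then be added at no cost (one direction of their proof was repaired in \cite{es}). Schlipf \cite{schlipf} gave a version for set theory in terms of $\HYP(\M)$, and Enayat gave the following one in terms of reflection. Here $\M(\lambda)=(\V(\lambda),\in)^{\M}$, and $\LM$ consists of the $\mathbb{L}_{\infty,\omega}$-formulae in the well-founded part of $\M$.

\head{1.1.~Theorem.}(Enayat \cite{analogues}) \textit{For a nonstandard model $\M$ of $\ZFC$ the following are equivalent:}
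\pt{a}\textit{$\M(\lambda)\prec_{\LM}\M$ for unboundedly many $\lambda\in\Ord^{\M}$.}
\pt{b}\textit{The $\LM$-definable subsets of $M$ expand $\M$ to a model of $\GB+\DCA$.}
\pt{c}\textit{$\M$ has some expansion to $\GB+\DCA$.}
\par\smallskip\noindent\textit{For countable $\M$, these are also equivalent to expandability to $\GB+\SAC$.}\medskip

These results let GB play the part of $\mathrm{ACA}_0$. However, much of the model theory of arithmetic depends on K\"onig's lemma, which $\mathrm{ACA}_0$ proves. Its set-theoretic counterpart is the statement WC (``Ord is weakly compact'') that every $\Ord$-tree has a branch. The theory $\GBC+\WC$, first studied by McAloon and Ressayre \cite{mr}, is the one that supports the MacDowell-Specker-Gaifman theory of end extensions and automorphisms; see the survey \cite{goliath}. Its first order part is given by the \textit{Levy scheme} $\Lambda$, which asserts for each $n\in\omega$ that there is an $n$-Mahlo cardinal $\kappa$ with $\V(\kappa)\prec_{\Sigma_n}\V$.

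\head{1.2.~Theorem.}(Enayat \cite[Theorem 2.1]{nfu}) \textit{Every model of $\GBC+\WC$ satisfies $\Lambda$, and every completion of $\ZFC+\Lambda$ has a countable model that expands to $\GBC+\WC$.}\medskip

Theorem 1.2 is about complete theories, and leaves open which \textit{models} are expandable. In arithmetic there is no such problem, since the definable sets expand any model of PA to $\mathrm{ACA}_0$. In set theory the definable classes never satisfy WC, by a theorem of Enayat and Hamkins \cite{eh}. We solve the problem for all models of countable cofinality, including the transitive ones.

Let $\Hyp(\M)$ be the family of subsets of $M$ that belong to $\HYP(\M)$. We call $\M$ \textit{greatly Mahlo} if $(\M,\Hyp(\M))\models\GB$, and in this structure the Mahlo operation can be iterated along every well-founded relation in $\Hyp(\M)$ without losing stationarity (Definition 2.4).

\head{Theorem A.}\textit{The following are equivalent for a model $\M$ of $\ZFC$ of countable cofinality:}
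\pt{a}\textit{There is $\X$ such that $(\M,\X)\models\GBC+\WC$.}
\pt{b}\textit{$\M$ is greatly Mahlo.}
\par\smallskip\noindent\textit{The implication $(a)\Rightarrow(b)$ holds for every model of $\ZFC$.}\medskip

Among cardinals, great Mahloness is much weaker than weak compactness. Theorem A shows that the difference disappears once we are free to choose the classes. For nonstandard models the criterion can be stated without admissible sets, as a strengthening of condition (a) of Theorem 1.1. Below, $\oo(\M)$ is the height of the well-founded part of $\M$.

\head{Theorem B.}\textit{The following are equivalent for a nonstandard model $\M$ of $\ZFC$ of any cardinality:}
\pt{a}\textit{$\M$ is greatly Mahlo.}
\pt{b}\textit{For each $\alpha<\oo(\M)$, unboundedly many $\alpha$-Mahlo cardinals $\lambda$ of $\M$ satisfy $\M(\lambda)\prec_{\LM}\M$.}
\pt{c}\textit{For some nonstandard $\gamma\in\Ord^{\M}$, unboundedly many $\gamma$-Mahlo cardinals $\lambda$ of $\M$ satisfy $\M(\lambda)\prec_{\LM}\M$.}\medskip

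In the Barwise-Schlipf theorem and in Theorem 1.1, $\SAC$ comes for free. In the presence of WC this depends on whether the natural numbers are standard.

\head{Theorem C.}\textit{Let $\M\models\ZFC$.}
\pt{a}\textit{If $\M$ is $\omega$-nonstandard and has countable cofinality, then the following are equivalent: $\M$ expands to $\GBC+\WC$; $\M$ expands to $\GBC+\WC+\SAC$; $\M$ is a recursively saturated model of $\Lambda$.}
\pt{b}\textit{If $\M$ is $\omega$-standard and expands to $\GBC+\WC+\DCA$, then $\Lc^{\M}$ has a greatly Mahlo cardinal. Consequently, if there is a greatly Mahlo cardinal, then some countable transitive model expands to $\GBC+\WC$ and to $\GBC+\SAC$, but not to $\GBC+\WC+\DCA$.}\medskip

The main construction (Lemma 3.3) keeps the sets fixed and enlarges the family of classes $\omega$ times. Each enlargement supplies branches for all existing trees, and lowers the Mahlo degree of $\Ord$. If the initial degree is ill-founded, the process never has to stop. No partition theorems are used, in contrast with the Schmerl-Shelah method \cite{ss} behind Theorem 1.2.

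Several ingredients have a history. The extension property in Theorem 2.6 is known in substance \cite[Theorem 2.4.9]{zfi}; we prove the form that we need. Lemma 3.2 is an omitting types argument in the tradition of Keisler and Morley, and of Hutchinson \cite{hutch}. Transfinite Mahlo degrees were related to omitting types in $\kappa$-like models by Schmerl \cite{schmerl}, and Arai \cite{arai} analyzed weak compactness proof-theoretically by iterated Mahlo operations. For countable $\omega$-nonstandard models, the characterization by recursive saturation can also be assembled from Theorem 1.2, resplendency and the extension property. That route is not available for $\omega$-standard models.

Theorems A, B and C are proved in Sections 3, 4 and 5. Section 3 also contains the applications, and shows that countable cofinality cannot be dropped from Theorem A.

\sect{2.~PRELIMINARIES}

\head{2.1.~Definition.}(Models and classes) Let $\M\models\ZFC$.
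\pt{a}The \textit{cofinality} of $\M$ is that of $\Ord^{\M}$. An ordinal of $\M$ is \textit{standard} if it lies in the well-founded part, which we identify with its transitive collapse. We put $K(\M)=\{\lambda\in\Ord^{\M}:\M(\lambda)\prec_{\LM}\M\}$. Definability allows parameters.
\pt{b}Models of class theory are written $(\M,\X)$ with $\X\subseteq\mathcal{P}(M)$. Relations are coded by means of the pairing function of $\M$. The \textit{columns} of a class $X$ are the classes $X_x=\{y:\langle x,y\rangle\in X\}$. If $\M\subseteq\N$, a subset of $M$ is \textit{coded in} $\N$ if it has the form $\{m\in M:m\in^{\N}c\}$.
\pt{c}An \textit{$\Ord$-tree} is a class partial order in which the predecessors of each node form a well-ordered set, and in which the $\alpha$-th level is a nonempty set for each ordinal $\alpha$. A \textit{branch} is a chain that meets every level.
\pt{d}A class of ordinals is \textit{stationary in} $(\M,\X)$ if it meets every club (closed unbounded class) in $\X$. For a class $Q$, let $\nabla Q=\{\lambda\in\Ord:\exists x\in\V(\lambda)\ \lambda\in Q_x\}$. The sentence $\Fod$ says that whenever $\nabla Q$ is stationary, so is $Q_x\cap\Ord$ for some $x$. This form of Fodor's lemma has to be tracked, since it is unprovable even in Kelley-Morse class theory \cite{ghk}.\medskip

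In GBC, a class relation is well-founded iff it has no descending $\omega$-sequence. This is a first order property of the relation. When discussing a model we use \textit{well-founded} in the external sense, unless we say otherwise.

\head{2.2.~Definition.}(The Mahlo hierarchy along a relation) Given a class relation $R$, define classes $H^R_a$, for $a\in\V$, by:
\[
\lambda\in H^R_a\iff\lambda\text{ is inaccessible, and }H^R_b\cap\lambda\text{ is stationary in }\lambda\text{ for all }b\in\V(\lambda)\text{ with }b\,R\,a.
\]
This is a recursion on $\lambda$, because the set $\{\langle b,\mu\rangle\in\V(\lambda)\times\lambda:\mu\in H^R_b\}$ is determined by $R$ and the earlier sets of this kind. So $H^R_a$ is first order definable from $R$ and $a$, \textit{whether or not $R$ is well-founded}.

A cardinal is \textit{$\alpha$-Mahlo} if it is inaccessible and, for each $\beta<\alpha$, the $\beta$-Mahlo cardinals are stationary in it. If $R$ is the ordering of $\Ord$, then above $\alpha$ the class $H^R_\alpha$ consists of the $\alpha$-Mahlo cardinals.

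Suppose $\kappa$ is inaccessible and $R$ is a well-founded relation on $\V(\kappa)$. By induction on the rank $\rho$ of $a$ in $R$, the set $H^R_a\cap\kappa$ is, modulo nonstationary sets, the $\rho$-th iterate of the Mahlo operation on the inaccessibles below $\kappa$. Thus $\kappa$ is \textit{greatly Mahlo} in the sense of Baumgartner, Taylor and Wagon \cite{btw} iff all such sets $H^R_a\cap\kappa$ are stationary in $\kappa$.

\head{2.3.~Facts.}(Admissible sets) In $\HYP(\M)$ the elements of $M$ are treated as urelements. This admissible set is countable if $\M$ is. We use the following results from \cite{barwise}.
\pt{a}\textit{If $\N\models\ZFC$ and $\M=\N(\kappa)$, then every member of $\Hyp(\M)$ is coded in $\N$.} This is the truncation lemma (Section II.8), applied to the cumulative hierarchy that $\N$ builds over a copy of $\M$.
\pt{b}\textit{Every set in $\HYP(\M)$ is the range of a function in $\HYP(\M)$ whose domain is a subset of $M$.} Indeed, $\HYP(\M)$ is projectible into the hereditarily finite sets over $M$ (Section V.5), and these are mapped injectively into $M$ by a $\Sigma$-recursion that uses the pairs and finite sets of $\M$.
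\pt{c}\textit{Let $\mathbb{A}$ be a countable admissible set, and let $\sigma$ be a sentence of $\mathbb{L}_{\mathbb{A}}$ implying that $<$ is a linear order. If for each ordinal $\alpha\in\mathbb{A}$ there is a model of $\sigma$ in which $<$ is a well-ordering of type at least $\alpha$, then $\sigma$ has a countable model in which $<$ is ill-founded} (Section III.7).

\head{2.4.~Definition.}A model $\M$ of ZFC is \textit{greatly Mahlo} if:
\pt{a}$(\M,\Hyp(\M))\models\GB$; and
\pt{b}for every well-founded $R\in\Hyp(\M)$ and every $a\in M$, the class $H^R_a$ is stationary in $(\M,\Hyp(\M))$.\medskip

For example, if $\kappa$ is a greatly Mahlo cardinal, then $(\V(\kappa),\in)$ is a greatly Mahlo model. We next record what WC says about end extensions.

\head{2.5.~Lemma.}($\GBC+\WC$) \textit{For every class $B$ and every unbounded $C\subseteq\Ord$ there is a class $U$ such that, for each set $s$, unboundedly many $\lambda\in C$ satisfy $B_\lambda\cap s=U\cap s$.}

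\head{Proof.}Consider the pairs $\langle\alpha,t\rangle$ such that $B_\lambda\cap\V(\alpha)=t$ for unboundedly many $\lambda\in C$, ordered by restriction. By replacement such a $t$ exists for each $\alpha$, so these pairs form an $\Ord$-tree. Let $U$ be the union of the sets $t$ along a branch.\done

\head{2.6.~Theorem.}(Extension property) \textit{Suppose $(\M,\X)\models\GBC+\WC$ and $A\in\X$. There are $(\N,A^{\N})\succ(\M,A)$ and an inaccessible cardinal $\kappa$ of $\N$ such that $\N(\kappa)=\M$, and every subset of $M$ coded in $\N$ belongs to $\X$. Moreover, $\X$ contains a copy of $\N$ that is well-founded in the sense of $(\M,\X)$, together with a satisfaction class for it and the embedding of $\M$ into it.}

\head{Proof.}We reason in $(\M,\X)$, with a fixed global well-ordering. Let $D$ be an unbounded class of limit ordinals. Given an ordinal $\lambda$, let $\theta$ be the first member of $D$ above $\lambda$. Let $\mathcal{B}_\lambda$ be $(\V(\theta),\in,A\cap\V(\theta))$, equipped with a constant $d$ for $\lambda$, a constant $c_x$ for each $x\in\V(\theta)$, and Skolem functions that choose least witnesses. Apply Lemma 2.5 to the theories of these structures. We obtain a class $U$ such that:

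\smallskip\noindent$(*)$ For each set $s$ of sentences there are arbitrarily large $\lambda$ for which the members of $s\cap U$ are exactly the members of $s$ true in $\mathcal{B}_\lambda$.\smallskip

Let $\N$ be the term model of $U$, formed by choosing the least term in each equivalence class. By $(*)$ and the presence of Skolem functions, $U$ yields a satisfaction class for $\N$. Also $\N$ is well-founded, since by $(*)$ a descending $\omega$-sequence of terms would descend in a single $\mathcal{B}_\lambda$.

Suppose $U$ contains $t\in c_x$. Applying $(*)$ to this sentence and the sentences $t=c_y$ for $y\in x$, we see that $U$ contains one of the latter. So $x\mapsto c_x$ identifies $(\V,\in,A)$ with an initial segment of $\N$, and $\V(\alpha)^{\N}=\V(\alpha)$ for each old ordinal $\alpha$. Since $d$ denotes a new ordinal, there is a least new ordinal $\kappa$. The basic facts about the cumulative hierarchy hold in each $\mathcal{B}_\lambda$, and hence in $\N$. Therefore $\V(\kappa)^{\N}$ exists and equals $\V$.

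First carry this out with $D$ the class of all limit ordinals. Relativizing formulae to $\V(\kappa)$, we obtain from $U$ a satisfaction class $T$ for $(\V,\in,A)$. Now repeat the construction with $D$ the class of $\theta$ such that $(\V(\theta),\in,A\cap\V(\theta))\prec(\V,\in,A)$ according to $T$. This class is unbounded, by reflection with $T$ as a parameter. This time $U$ agrees with $T$ on all sentences in the vocabulary of $T$, so the extension is elementary. Each element of $\N$ determines a class, so replacement for classes makes $\kappa$ regular in $\N$. Clearly it is also an uncountable strong limit cardinal there.\done

\head{2.7.~Definition.}We write $X\lhd Y$ if the columns of $Y$ form a model of GBC over the universe of sets, $X$ is one of these columns, and each column of $X$ that is an $\Ord$-tree has a branch among the columns of $Y$.

Since GBC is finitely axiomatizable, this is a first order property of $X$ and $Y$. If $X\lhd Y$, then every column of $X$ is a column of $Y$. Hence if $Z_0\lhd Z_1\lhd\cdots$ over a model $\M$, the columns of all the $Z_k$ together expand $\M$ to a model of $\GBC+\WC$.

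\head{2.8.~Lemma.}\textbf{(a)} (ZFC) \textit{Let $\kappa$ be inaccessible and $X\subseteq\V(\kappa)$. If every column of $X$ that is an $\Ord$-tree over $\V(\kappa)$ has a branch, then $X\lhd Y$ holds over $\V(\kappa)$ for some $Y\subseteq\V(\kappa)$.}
\pt{b}\textit{In a model of $\GBC+\WC$, for each $X$ there is $Y$ with $X\lhd Y$.}

\head{Proof.}For (a), let the columns of $Y$ list the classes of an elementary submodel of $(\V(\kappa),\V(\kappa+1))$ of size $\kappa$ that contains $X$ and all elements of $\V(\kappa)$. For (b), apply Theorem 2.6 to $X$, and then apply (a) in $\N$. The hypothesis of (a) holds there: if $X_x$ is an $\Ord$-tree, then so is $(X^{\N})_x$ in $\N$, and the predecessors of a node at level $\kappa$ form a branch of $X_x$.\done

The last two lemmas reduce our problems to countable models. The first is a version of Gaifman's familiar argument for cofinal extensions.

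\head{2.9.~Lemma.}\textit{Let $\M_0\prec\M$ be models of $\ZFC$ with $\Ord^{\M_0}$ cofinal in $\Ord^{\M}$, and let $(\M_0,\X)\models\GB$. Each $A\in\X$ has an extension $A^*\subseteq M$ such that $(\M_0,A)_{A\in\X}\prec(\M,A^*)_{A\in\X}$. If $\M_0$ expands to $\GBC+\WC$, then so does $\M$.}

\head{Proof.}For $\alpha\in\Ord^{\M_0}$ the set $A\cap\V(\alpha)$ is an element of $\M_0$. Let $A^*$ be the union of the extensions of these elements in $\M$. We claim that if a formula defines $A$ in $(\M_0,B)_{B\in\X}$, then it defines $A^*$ in $(\M,B^*)_{B\in\X}$.

The atomic and Boolean cases are statements about initial segments of the classes concerned, so they transfer from $\M_0$ to $\M$. Suppose $A$ is the projection of $B$. By collection, for each $\alpha$ and all large enough $\beta$ in $\M_0$, the set $A\cap\V(\alpha)$ is the part of the projection of $B\cap\V(\beta)$ that lies in $\V(\alpha)$. These statements also transfer, which proves the claim. Elementarity follows, since $A^*\cap M_0=A$.

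If $(\M_0,\X)\models\GBC+\WC$, then by elementarity the columns of the classes $A^*$ form a model of GBC over $\M$. They satisfy WC by Lemma 2.8(b), because $A\lhd Y$ implies $A^*\lhd Y^*$.\done

\head{2.10.~Lemma.}\textit{Every $\M\models\ZFC$ has a countable elementary submodel $\M_0$ that agrees with $\M$ on each of the following: being nonstandard, being $\omega$-nonstandard, and each of the conditions} (a), (b), (c) \textit{of Theorem} B. \textit{If $\M$ has countable cofinality, then $\M_0$ can be chosen cofinal in $\M$.}

\head{Proof.}Take a countable $E\prec\mathrm{H}(\theta)$, for a large regular $\theta$, that contains $\M$ and, if there is one, a cofinal $\omega$-sequence of its ordinals. Let $M_0=M\cap E$. The transitive collapse of $E$ sends $\M$ to a copy of $\M_0$. Well-foundedness, satisfaction for infinitary formulae, and the operation $\HYP$ are absolute for this transitive model.\done

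\sect{3.~PROOF OF THEOREM A}

The first lemma is the usual proof that weakly compact cardinals are greatly Mahlo, with the induction step separated out. The separation matters because $\GBC+\WC$ need not be able to carry out the induction.

\head{3.1.~Lemma.}\textit{Suppose $(\M,\X)\models\GBC+\WC$. Stationarity below refers to $(\M,\X)$.}
\pt{a}\textit{Let $R\in\X$ and $a\in M$. If $H^R_b$ is stationary for all $b$ with $b\,R\,a$, then $H^R_a$ is stationary. Hence $H^R_a$ is stationary whenever $a$ is in the well-founded part of $R$.}
\pt{b}\textit{Suppose $H^R_a$ is stationary for every $a$ and every $R\in\X$ that has no descending $\omega$-sequence in $\M$. Then $\M$ has a greatly Mahlo cardinal.}

\head{Proof.}(a) Let $C\in\X$ be a club, and apply Theorem 2.6 to a class coding $R$ and $C$. Then $\kappa\in C^{\N}$, because $C^{\N}$ is closed and $C$ is unbounded in $\kappa$. The elements $b\in\V(\kappa)^{\N}$ with $b\,R^{\N}a$ are just the $b\in M$ with $b\,R\,a$. For each of them, $(H^R_b)^{\N}\cap\kappa$ is $H^R_b$. This set is stationary in $\kappa$ in the sense of $\N$, since the clubs of $\kappa$ in $\N$ are clubs in $\X$. So $\kappa\in(H^R_a)^{\N}$, and by elementarity $C$ meets $H^R_a$. The second assertion follows by external induction.

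(b) Take any $\N$ and $\kappa$ as in Theorem 2.6. A relation on $\V(\kappa)$ that $\N$ regards as well-founded is a member of $\X$ with no descending $\omega$-sequence in $\M$. So $\kappa$ is greatly Mahlo in $\N$, and elementarity finishes the proof.\done

\head{3.2.~Lemma.}(One step) \textit{Let $(\M,\X)$ be a countable model of $\GB+\Fod$ with $\M\models\ZFC$. Suppose $R\in\X$ and $H^R_a$ is stationary in $(\M,\X)$. Then there is a countable $\X'\supseteq\X$ such that:}
\pt{a}\textit{$(\M,\X')\models\GBC+\Fod$;}
\pt{b}\textit{every $\Ord$-tree in $\X$ has a branch in $\X'$;}
\pt{c}\textit{$H^R_b$ is stationary in $(\M,\X')$ whenever $b\,R\,a$.}

\head{Proof.}Put $S=H^R_a$. Use the countable language with a predicate for each member of $\X$, a constant for each element of $M$, and a further constant $k$. Let $T$ consist of the sentences $\varphi(k)$ for which $\{\lambda\in S:\neg\varphi(\lambda)\}$ is nonstationary.

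The nonstationary classes form an ideal that does not contain $S$. So $T$ is consistent, and $\varphi(k)$ is consistent with $T$ iff $\{\lambda\in S:\varphi(\lambda)\}$ is stationary. The theory $T$ contains the elementary diagram of $(\M,A)_{A\in\X}$, the sentence $k\in S$, and the sentences $\alpha<k$ for $\alpha\in\Ord^{\M}$.

We check that $T$ locally omits the type
\[
\{v\in\V(k)\}\cup\{v\neq m:m\in M\}.
\]
Suppose $\psi(v,k)\wedge v\in\V(k)$ is consistent with $T$. Let $Q=\{\langle x,\lambda\rangle:\lambda\in S\wedge\psi(x,\lambda)\}$. Then $\nabla Q$ is stationary, so by $\Fod$ some $Q_m$ is stationary. Hence $\psi(v,k)\wedge v=m$ is consistent with $T$, as required.

The omitting types theorem now gives a countable $(\N,A^{\N})_{A\in\X}\succ(\M,A)_{A\in\X}$ and $\kappa\in S^{\N}$ with $\N(\kappa)=\M$. In particular, $\kappa$ is inaccessible in $\N$. Let $\X'$ be the family of subsets of $M$ coded in $\N$. It includes $\X$, since $A$ is coded by $A^{\N}\cap\V(\kappa)$.

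Part (a) holds because $(\M,\X')$ is the structure $(\V(\kappa),\V(\kappa+1))$ of $\N$. For (b), take the predecessors of a node at level $\kappa$ in the extended tree. For (c), note that $\kappa\in(H^R_a)^{\N}$, and that every $b\in M$ lies in $\V(\kappa)^{\N}$. So if $b\,R\,a$, then $\N$ regards $(H^R_b)^{\N}\cap\kappa=H^R_b$ as stationary in $\kappa$.\done

\head{3.3.~Lemma.}(Descent) \textit{Let $(\M,\X)$ be a countable model of $\GB+\Fod$ with $\M\models\ZFC$. Suppose $R\in\X$, the element $a$ is not in the well-founded part of $R$, and $H^R_a$ is stationary in $(\M,\X)$. Then $(\M,\Y)\models\GBC+\WC$ for some countable $\Y\supseteq\X$.}

\head{Proof.}Choose $a=a_0,a_1,\ldots$ with $a_{n+1}\,R\,a_n$. The classes $H^R_b$ depend only on $(\M,R)$. So Lemma 3.2 can be iterated to give $\X=\X_0\subseteq\X_1\subseteq\cdots$ such that, for each $n$:
\begin{itemize}
\item $(\M,\X_{n+1})$ is a countable model of $\GBC+\Fod$;
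\item $H^R_{a_{n+1}}$ is stationary in $(\M,\X_{n+1})$;
\item every $\Ord$-tree in $\X_n$ has a branch in $\X_{n+1}$.
\end{itemize}
Then $\Y=\bigcup_n\X_n$ is as required.\done

\head{3.4.~Lemma.}\textit{If $(\M,\Hyp(\M))\models\GB$, then $(\M,\Hyp(\M))\models\Fod$.}

\head{Proof.}Suppose $Q\in\Hyp(\M)$, and each $Q_x$ is disjoint from a club in $\Hyp(\M)$. The statement ``$C$ is a club of $\M$ disjoint from $Q_x$'' is $\Delta_0$ over $\HYP(\M)$. By collection there is a set $w\in\HYP(\M)$ of clubs that contains such a $C$ for every $x\in M$. By Fact 2.3(b), $w=\{Y_y:y\in I\}$ for some $Y$ and $I$ in $\Hyp(\M)$.

Consider the ordinals $\lambda$ with the following two properties: $\lambda\in Y_y$ for all $y\in I\cap\V(\lambda)$; and for each $x\in\V(\lambda)$ there is $y\in I\cap\V(\lambda)$ with $Y_y\cap Q_x=\varnothing$. By GB, the class of these ordinals contains a club. It is disjoint from $\nabla Q$.\done

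\head{3.5.~Proof of Theorem A.}$\mathbf{(a)\Rightarrow(b)}$. Let $(\M,\X)\models\GBC+\WC$, with no assumption on $\M$. By Theorem 2.6 and Fact 2.3(a), $\Hyp(\M)\subseteq\X$. Since $\Hyp(\M)$ is closed under first order definability, $(\M,\Hyp(\M))\models\GB$. By Lemma 3.1(a), for each well-founded $R\in\Hyp(\M)$ every $H^R_a$ meets all clubs in $\X$, and in particular those in $\Hyp(\M)$.

\medskip\noindent$\mathbf{(b)\Rightarrow(a)}$. By Lemmas 2.9 and 2.10 we may assume that $\M$ is countable. Let $\mathbb{A}=\HYP(\M)$. Consider structures with a sort of sets, a sort of classes, and a third sort carrying a linear order $<$. Let $\sigma\in\mathbb{L}_{\mathbb{A}}$ be the conjunction of the following statements about a class $R$, a set $a$ and a map $f$:
\begin{itemize}
\item The sort of sets is exactly $\M$; that is, the diagram of $\M$ holds, and $\forall x\bigvee_{m\in M}x=m$.
\item $\GB+\Fod$ holds, and $H^R_a$ is stationary.
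\item $f$ maps $\{b:b\,R\,a\}$ onto the third sort, and $f(b)<f(b')$ implies $b\,R\,b'$.
\end{itemize}
Let $\alpha$ be an ordinal in $\mathbb{A}$. By Fact 2.3(b), $\mathbb{A}$ contains a map $g$ from a subset of $M$ onto $\alpha+1$. Put $R=\{\langle x,y\rangle:g(x)<g(y)\}$, and choose $a$ with $g(a)=\alpha$. Then $R$ is a well-founded member of $\Hyp(\M)$. Since $\M$ is greatly Mahlo, Lemma 3.4 shows that $(\M,\Hyp(\M))$ yields a model of $\sigma$ in which $<$ has order type $\alpha$.

By Fact 2.3(c), $\sigma$ has a countable model in which $<$ is ill-founded. In that model $a$ is not in the well-founded part of $R$, so Lemma 3.3 applies.\done

Our first application is a set-theoretic form of Gaifman's theorem \cite{gaifman} that every model of PA is the fixed point set of an automorphism of a proper elementary end extension. The link between such automorphisms and WC is due to Enayat \cite{nfu}. We include the argument, since we do not assume that the extension carries a global well-ordering.

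\head{3.6.~Corollary.}\textit{A countable model $\M$ of $\ZFC$ is the fixed point set of an automorphism of a proper elementary end extension of $\M$ iff $\M$ is greatly Mahlo.}

\head{Proof.}Let $j$ be such an automorphism of $\N$, and let $\X$ be the family of subsets of $M$ coded in $\N$. We show that $(\M,\X)\models\GBC+\WC$. As $\N$ is a rank extension of $\M$, only closure under projection, collection and WC need comment.

Fix a new ordinal $\beta$. Given $r\in N$, let $f\in N$ send each $x\in\V(\beta)$ to the least rank of a $y$ with $\langle x,y\rangle\in r$, or to $\beta$ if there is none. For $x\in M$, such a $y$ exists in $M$ iff $f(x)\in M$, iff $f(x)=j(f)(x)$. So $\X$ is closed under projection. If $f$ maps $s\in M$ into $M$, then $j$ fixes $f\upharpoonright s$, which therefore lies in $M$. This gives collection.

There is no least new ordinal, as $j$ would fix it. Given an $\Ord$-tree in $\X$, take elements of $\N$ coding its order and its sequence of levels. For each old $\alpha$, there is an increasing sequence in $\N$ that picks a node from each of the first $\alpha$ levels. By overspill this holds for a new $\alpha$, which gives a branch in $\X$. Theorem A now shows that $\M$ is greatly Mahlo.

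Conversely, by Theorem A we may take a countable $(\M,\X)\models\GBC+\WC$. By Lemma 2.5, given $B\in\X$, each unbounded class of ordinals has an unbounded subclass on which membership in each column of $B$ is eventually constant. Treating the members of $\X$ in turn, we obtain a decreasing sequence of unbounded classes. Their tails generate an ultrafilter $\mathcal{U}$ on the classes of ordinals in $\X$.

For each $B\in\X$ we have $\{x:B_x\cap\Ord\in\mathcal{U}\}\in\X$. Also, each class function from $\Ord$ into a set is constant on a member of $\mathcal{U}$. So the ultrapower by $\mathcal{U}$, formed with functions in $\X$, can be iterated along $\mathbb{Z}$, and the result is a proper elementary end extension of $\M$. The shift of $\mathbb{Z}$ induces an automorphism that fixes $M$ pointwise. Any fixed element has two representations with disjoint supports, so it is represented by a constant function and lies in $M$.\done

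The next application characterizes the greatly Mahlo cardinals as those that can be made weakly compact by adding subsets of $\V(\kappa)$ from outside.

\head{3.7.~Corollary.}\textit{Let $\kappa$ be inaccessible in a countable transitive model $\N$ of $\ZFC$. Then $\kappa$ is greatly Mahlo in $\N$ iff $(\N(\kappa),\Y)\models\GBC+\WC$ for some $\Y\supseteq\V(\kappa+1)^{\N}$.}

\head{Proof.}If $\Y$ exists, apply Lemma 3.1(a) to the well-founded relations in $\N$. Conversely, suppose $\kappa$ is greatly Mahlo in $\N$. Hutchinson \cite{hutch} proved that a countable model of ZFC has an elementary extension that enlarges a given uncountable regular cardinal, fixes all ordinals below it, and adds no least new ordinal below it. Apply this to $(\kappa^+)^{\N}$, obtaining a countable $\N'$. Then $\N'(\kappa)=\N(\kappa)$, and some ordinal of $\N'$ below $\kappa^+$ is nonstandard. So $\N'$ has a well-ordering $R$ of a subset of $\kappa$ that is externally ill-founded. As $\kappa$ is greatly Mahlo in $\N'$, Lemma 3.3 applies to $(\V(\kappa),\V(\kappa+1))^{\N'}$.\done

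Let $\Lambda^{\mathrm{rec}}$ contain, for each $n\in\omega$ and each index $e$ of a recursive well-ordering of $\omega$, the sentence: ``$e$ defines a well-ordering, and if $\alpha$ is its order type, then there is an $\alpha$-Mahlo $\kappa$ with $\V(\kappa)\prec_{\Sigma_n}\V$''.

\head{3.8.~Corollary.}\textit{A sentence of set theory holds in all $\omega$-models of $\GBC+\WC$ iff it holds in all $\omega$-models of $\ZFC+\Lambda^{\mathrm{rec}}$.}

\head{Proof.}In an $\omega$-model the order types in question are standard, so $\omega$-models of $\GBC+\WC$ satisfy $\Lambda^{\mathrm{rec}}$ by Lemma 3.1(a). Conversely, suppose $\ZFC+\Lambda^{\mathrm{rec}}+\psi$ has an $\omega$-model. For each recursive $\alpha$, that model has an $\alpha$-Mahlo $\kappa>\alpha$ with $\V(\kappa)\models\psi$. Apply Fact 2.3(c) with $\mathbb{A}=\Lc_{\omega_1^{\mathrm{CK}}}$. We get a countable $\omega$-model $\N$ of ZFC with a nonstandard ordinal $\gamma$ and a $\gamma$-Mahlo $\kappa>\gamma$ such that $\N(\kappa)\models\psi$. For any nonstandard $\gamma'<\gamma$, the $\gamma'$-Mahlo cardinals are stationary in $\kappa$. By Lemma 3.3, $\N(\kappa)$ expands to $\GBC+\WC$.\done

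The same argument, with ordinary compactness in place of Fact 2.3(c), gives a short proof of Enayat's theorem that $\GBC+\WC$ is conservative over $\ZFC+\Lambda$.

\head{3.9.~Remark.}Theorem A fails for models of uncountable cofinality. Let $\kappa$ be the least greatly Mahlo cardinal. Then $(\V(\kappa),\in)$ is a greatly Mahlo model. A relation on $\V(\kappa)$ with no descending $\omega$-sequence in $\V(\kappa)$ is well-founded. So by Lemma 3.1, an expansion to $\GBC+\WC$ would produce a greatly Mahlo cardinal below $\kappa$.

For a nonstandard example, take a recursively saturated rather classless model of $\ZFC+\Lambda$, which exists by work of Kaufmann \cite{kaufmann} and Shelah \cite{shelah} if this theory is consistent. It is greatly Mahlo by Corollary 4.3 below. Its only expansion to GB consists of the definable classes, and these fail WC by \cite{eh}.

\sect{4.~PROOF OF THEOREM B}

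In this section $\M$ is nonstandard and $K=K(\M)$. Within ZFC, let $\mathbb{F}_\alpha$ be the set of $\mathbb{L}_{\infty,\omega}$-formulae that belong to $\V(\alpha)$; it is closed under subformulae. Then $\LM$ is the union of the sets $\mathbb{F}_\alpha^{\M}$ for $\alpha<\oo(\M)$. For such $\alpha$ put
\[
C_\alpha=\{\lambda\in\Ord^{\M}:\M(\lambda)\prec_{\mathbb{F}_\alpha}\M\}.
\]
This class is $\LM$-definable, by the conjunction over $\varphi\in\mathbb{F}_\alpha$ of the statements that $\V(\lambda)$ reflects $\varphi$. It is closed by the Tarski-Vaught test, and $K=\bigcap_{\alpha<\oo(\M)}C_\alpha$.

For arbitrary ordinals $\alpha<\mu$ of $\M$, let $C^\mu_\alpha$ be the set $\{\lambda<\mu:\V(\lambda)\prec_{\mathbb{F}_\alpha}\V(\mu)\}$ as computed in $\M$. Since $\M$ evaluates $\LM$-formulae in its set structures correctly, for $\mu\in K$ we have:
\begin{itemize}
\item if $\alpha$ is standard, then $C^\mu_\alpha=C_\alpha\cap\mu$;
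\item if $\alpha$ is nonstandard, then $C^\mu_\alpha\subseteq K$.
\end{itemize}

\head{4.1.~Lemma.}\textit{Suppose $K$ is unbounded, and let $\X$ be the family of $\LM$-definable subsets of $M$. Then $(\M,\X)\models\GB+\Fod$, and the following are equivalent for a class of ordinals $X\in\X$:}
\pt{a}\textit{$X$ is stationary in $(\M,\X)$.}
\pt{b}\textit{$X\cap C_\alpha$ is unbounded for each $\alpha<\oo(\M)$.}
\pt{c}\textit{$X\cap K$ is unbounded.}

\head{Proof.}GB holds by Theorem 1.1. Since each $C_\alpha$ is a club in $\X$, (a) implies (b).

Assume (b), and fix $\beta\in\Ord^{\M}$. Choose a nonstandard $\mu\in K$ such that $\V(\mu)$ contains $\beta$ and the parameters defining $X$. By elementarity, for each standard $\alpha$ the set $X\cap C^\mu_\alpha$ has an element above $\beta$. As $X\cap\mu$ is coded in $\M$, overspill gives the same for some nonstandard $\alpha<\mu$. This element lies in $K$, so (c) holds.

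A club in $\X$ is unbounded in, and so contains, each $\lambda\in K$ such that $\V(\lambda)$ contains its parameters. Hence (c) implies (a).

Finally, suppose $\nabla Q$ is stationary, where $Q\in\X$. By (c) there are $\lambda\in K$ and $x\in\V(\lambda)$ such that $\lambda\in Q_x$ and $\V(\lambda)$ contains the parameters defining $Q$. Let $\alpha<\oo(\M)$. If $Q_x\cap C_\alpha$ were bounded, then by elementarity it would have a bound below $\lambda$. This is impossible, since $\lambda\in Q_x\cap C_\alpha$. So $Q_x\cap\Ord$ satisfies (b), and is stationary.\done

\head{4.2.~Proof of Theorem B.}By Lemma 2.10 we may assume that $\M$ is countable.

\medskip\noindent$\mathbf{(a)\Rightarrow(b)}$. By Theorem A there is $\X$ with $(\M,\X)\models\GBC+\WC$. Take $\N$ and $\kappa$ as in Theorem 2.6, and a nonstandard $\delta\in\Ord^{\M}$. In $\N$ the set $C=\{\lambda<\kappa:\V(\lambda)\prec_{\mathbb{F}_\delta}\V(\kappa)\}$ is a club in $\kappa$, since $\kappa$ is inaccessible and $\delta<\kappa$. So $C$ is a club in $\X$, and $C\subseteq K$. For $\alpha<\oo(\M)$, Lemma 3.1(a), applied to the ordering of $\Ord$, shows that the $\alpha$-Mahlo cardinals are stationary in $(\M,\X)$. Hence unboundedly many of them lie in $C$.

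\medskip\noindent$\mathbf{(b)\Rightarrow(c)}$. Fix a nonstandard $\mu\in K$. For each standard $\alpha$, the class $C_\alpha$ contains unboundedly many $\alpha$-Mahlo cardinals. This is an $\LM$-statement about $\alpha$, so the $\alpha$-Mahlo members of $C^\mu_\alpha$ are unbounded in $\mu$. By overspill, the $\gamma$-Mahlo members of $C^\mu_\gamma$ are unbounded in $\mu$ for some nonstandard $\gamma<\mu$.

For each standard $\alpha$ we have $C^\mu_\gamma\subseteq C^\mu_\alpha$. So $\M(\mu)$, and therefore $\M$, satisfies ``$C_\alpha$ contains unboundedly many $\gamma$-Mahlo cardinals''. By Lemma 4.1, $K$ contains unboundedly many of them too.

\medskip\noindent$\mathbf{(c)\Rightarrow(a)}$. By Lemma 4.1, the $\LM$-definable classes form a countable model of $\GB+\Fod$ in which the $\gamma$-Mahlo cardinals are stationary. Since $\gamma$ is nonstandard, Lemma 3.3 applies with $R$ the ordering of $\Ord$. So $\M$ expands to $\GBC+\WC$, and is greatly Mahlo by Theorem A.\done

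\head{4.3.~Corollary.}\textit{An $\omega$-nonstandard model of $\ZFC$ is greatly Mahlo iff it is recursively saturated and satisfies $\Lambda$.}

\head{Proof.}Here $\oo(\M)=\omega$, and $\LM$ is first order logic. Condition (b) of Theorem B clearly implies $\Lambda$. It also implies recursive saturation: $\M$ is then the union of an elementary chain of models $\M(\lambda)$, and a set structure in an $\omega$-nonstandard model is recursively saturated by overspill.

Conversely, $\Lambda$ implies for all $m,n\in\omega$ that there are arbitrarily large $n$-Mahlo $\lambda$ with $\V(\lambda)\prec_{\Sigma_m}\V$ (see \cite[Section 3.1]{goliath}). So for each $n$ and $\beta$, recursive saturation provides an $n$-Mahlo $\lambda>\beta$ with $\M(\lambda)\prec\M$.\done

\sect{5.~PROOF OF THEOREM C}

\head{5.1.~Proof of part (a).}By Theorem A and Corollary 4.3, it suffices to show that a greatly Mahlo $\omega$-nonstandard $\M$ of countable cofinality expands to $\GBC+\WC+\SAC$. Take a countable cofinal $\M_0\prec\M$ as in Lemma 2.10. It is recursively saturated, and expands to $\GBC+\WC$.

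Consider the recursive theory, with a new predicate $Z$ and a new constant $c$, that consists of:
\begin{itemize}
\item ZFC in the language with $Z$;
\item the sentences $c\in\omega$ and $c>n$, for each standard $n$;
\item the sentence $\forall i<c\ (Z_i\lhd Z_{i+1})$.
\end{itemize}
By Lemma 2.8(b), each finite part of this theory holds in an expansion of $\M_0$. Countable recursively saturated models are resplendent \cite{bs2}, so the whole theory holds in an expansion of $\M_0$. By Lemma 2.9 it holds in an expansion $(\M,Z,c)$ of $\M$.

Let $\Y$ consist of the columns of the classes $Z_i$ for \textit{standard} $i$. Then $(\M,\Y)\models\GBC+\WC$. Suppose it satisfies $\forall x\,\exists X\,\varphi(x,X)$, where $\varphi$ has no class quantifiers and has parameters in $\Y$. Let $i(x)$ be the least $i\leq c$ such that some column of $Z_i$ is a witness for $x$. This function is definable in $(\M,Z)$, and takes only standard values. Its range is therefore a set of $\M$ with a largest element $m$, and $m$ is standard.

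Thus every $x$ has a witness among the columns of $Z_m\in\Y$. Using global choice in $\Y$, pick an index $y(x)$ of such a column. The class $\{\langle x,u\rangle:u\in(Z_m)_{y(x)}\}$ belongs to $\Y$ and verifies this instance of $\SAC$.\done

For part (b), assume that $\M$ is $\omega$-standard and $(\M,\X)\models\GBC+\WC+\DCA$. Our plan is to find a canonical $\lhd$-chain over $\Lc$, and to collect it into one class by $\DCA$. We will then be able to carry out the induction of Lemma 3.1 along all relations that the model regards as well-founded.

We reason in $(\M,\X)$. A \textit{host} is a well-founded class structure $\N$, given with a satisfaction class according to which it is a model of ZFC, and with an identification of $\V$ with $\V(\kappa)^{\N}$ for some ordinal $\kappa$ of $\N$. This is a first order property of the classes involved. In a host, $\kappa$ is inaccessible and $\Lc_\kappa^{\N}=\Lc$. By Theorem 2.6, any finitely many classes are coded in a common host.

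A class $X\subseteq\Lc$ is \textit{piecewise constructible} if $X\cap\Lc_\alpha\in\Lc$ for all $\alpha$. We say that $Y$ \textit{follows} $X$ if some host codes $X$ and $Y$ and satisfies:
\begin{center}
``$Y$ is the $<_{\Lc}$-least constructible subset of $\Lc_\kappa$ such that $X\lhd Y$ holds over $\Lc_\kappa$''.
\end{center}

\head{5.2.~Lemma.}\textit{If $X$ is piecewise constructible, then exactly one class $Y$ follows $X$, and $Y$ is piecewise constructible.}

\head{Proof.}Apply Theorem 2.6 to $X$. By elementarity $X^{\N}$ is piecewise constructible in $\N$, so $X=X^{\N}\cap\Lc_\kappa$ belongs to $\Lc^{\N}$. Suppose a column $X_x$ is an $\Ord$-tree in the sense of $(\Lc,X)$. Then $(X^{\N})_x$ is an $\Ord$-tree in the sense of $(\Lc^{\N},X^{\N})$. The predecessors of a node at level $\kappa$ form a branch of $X_x$ that lies in $\Lc^{\N}$.

So Lemma 2.8(a), applied in $\Lc^{\N}$, shows that some $Y$ follows $X$. Each $Y\cap\Lc_\alpha$ is a constructible set of $\N$ of rank less than $\kappa$, and hence belongs to $\Lc_\kappa^{\N}=\Lc$.

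For uniqueness, suppose the hosts $\N_1$ and $\N_2$ witness that $Y^1$ and $Y^2$ follow $X$. Take a host $\N$ that codes all these data. It regards $\N_1$ and $\N_2$ as well-founded, since any descending $\omega$-sequence in them would lie in $\V(\kappa)^{\N}=\V$. So $\N$ collapses them to transitive models of ZFC, and the collapsing maps identify their copies of $\V$ with $\V(\kappa)^{\N}$. The constructible universes of these transitive models, with their canonical orders, are initial segments of $\Lc^{\N}$. The relation $\lhd$ over $\Lc_\kappa$ is absolute. Hence $Y^1=Y^2$.\done

\head{5.3.~Proof of part (b).}Put $Z_0=\varnothing$, and let $Z_{k+1}$ be the class that follows $Z_k$. By Lemma 5.2 and external induction, $Z_k\in\X$ is defined for every $k\in\omega=\omega^{\M}$.

The statement $x\in Z_k$ holds iff there is a class coding a sequence $\varnothing=X^0,\ldots,X^k$, together with hosts witnessing that each term follows the previous one, such that $x\in X^k$. The statement $x\notin Z_k$ has the same form, with $x\notin X^k$ at the end. Both are $\Sigma^1_1$, so by $\DCA$ the class $Z=\{\langle k,x\rangle:x\in Z_k\}$ belongs to $\X$.

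Let $\Y$ consist of the columns of all the $Z_k$. Then $(\Lc^{\M},\Y)\models\GBC+\WC$. The essential point is that quantification over $\Y$ is first order in $(\M,Z)$.

Suppose $R\in\Y$ has no descending $\omega$-sequence in $\Lc^{\M}$. Then it has none in $\M$. Indeed, such a sequence would lie within some $\Lc_\alpha$, and ill-foundedness of the constructible relation $R\cap\Lc_\alpha$ is absolute between $\M$ and $\Lc^{\M}$.

Now compute the classes $H^R_a$ in $(\Lc^{\M},R)$. The collection of those $a$ for which $H^R_a$ is not stationary in $(\Lc^{\M},\Y)$ is first order definable in $(\M,Z)$, so it belongs to $\X$. If it were nonempty it would have an $R$-minimal element, contrary to Lemma 3.1(a) for $(\Lc^{\M},\Y)$. So it is empty. By Lemma 3.1(b), $\Lc^{\M}$ has a greatly Mahlo cardinal.

For the final assertion, assume that there is a greatly Mahlo cardinal. By Lemma 2.10 there is a countable transitive greatly Mahlo model. Let $\M$ be one of least height. It expands to $\GBC+\WC$ by Theorem A. It also expands to $\GBC+\SAC$, by taking the subsets of $M$ coded in a model $\N$ from Theorem 2.6.

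If $\lambda$ were greatly Mahlo in $\Lc^{\M}$, then $\Lc_\lambda$ would be a greatly Mahlo model of smaller height, because $\HYP(\Lc_\lambda)\in\Lc^{\M}$. So $\Lc^{\M}$ has no greatly Mahlo cardinal, and $\M$ does not expand to $\GBC+\WC+\DCA$.\done

\head{5.4.~Remark.}The failure in Theorem C(b) also occurs among the nonstandard models, which are the subject of Theorem 1.1. The example above shows that $\GBC+\WC+$ ``$\Lc$ has no greatly Mahlo cardinal'' has an $\omega$-model. By the Gandy basis theorem it has one coded by a real $x$ with $\omega_1^x=\omega_1^{\mathrm{CK}}$. Such a model is ill-founded, since every transitive model of ZFC has height greater than $\omega_1^{\mathrm{CK}}$. Its first order part expands to $\GBC+\WC$ and to $\GBC+\SAC$, but not to their union.

\end{document}
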